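\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
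\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[Prescribing the surface tension]{Prescribing the surface tension of phase transitions in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse homogenization problem is solved for vectorial Cahn--Hilliard energies whose potential oscillates at the scale of the transition layer. With the isotropic gradient term and two components, every positive convex anisotropy is exactly the surface tension of a continuous periodic double well potential. With three components, every lower semicontinuous partition energy built from such anisotropies, with any number of phases, is a $\Gamma$-limit. In space dimension $N$, the number of components needed for potentials with scale invariant bounds on $k$ derivatives is of order $Nk$.
\end{abstract}

\maketitle

\section{Introduction}

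In the gradient theory of phase transitions \cite{CH}, the state of a mixture occupying a region $\Omega\subset\R^N$ is an order parameter $u:\Omega\to\R^d$, and the stable phases are the zeros of a potential $W\ge0$. After rescaling, the free energy is
\begin{equation}\label{eq:hom}
\int_\Omega\Big[\frac1\e W(u)+\e|\nabla u|^2\Big]\dd x ,
\end{equation}
where $\e$ measures the width of the interfaces. Its $\Gamma$-limit as $\e\to0$ was found by Modica \cite{Mod} for $d=1$, by Fonseca and Tartar \cite{FT} for two wells in $\R^d$, and by Baldo \cite{Bal} for several wells. In all these cases the cost of an interface does not depend on its orientation. The usual way to produce a given anisotropy is to write it into the gradient term (see \cite{Bou,BBR}).

Anisotropy can also be created by the medium. If the material has a periodic structure at the scale of the interfaces, \eqref{eq:hom} is replaced by
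\begin{equation}\label{eq:energy}
\F_\e(u;\Omega):=\int_\Omega\Big[\frac1\e W\Big(\frac x\e,u\Big)+\e|\nabla u|^2\Big]\dd x .
\end{equation}
For two wells, Cristoferi, Fonseca, Hagerty and Popovici \cite{CFHP} proved that $\F_\e$ converges to a perimeter with a convex density $\sigma_W$, the effective surface tension. Oscillations in the gradient term had been treated by Ansini, Braides and Chiad\`o Piat \cite{ABC}. The function $\sigma_W$ is given by an asymptotic nonconvex cell problem, which can rarely be solved. For scalar models, bounds were obtained in \cite{CFLV}, regularity in laminar media was studied in \cite{Mor}, and gaps between plane-like minimizers were constructed in \cite{FM}.

This paper concerns the inverse problem: \emph{which surface energies are produced by a periodic medium?} For the energy \eqref{eq:energy} with a vector valued order parameter, we show that lower semicontinuity is the only restriction.

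The same question has been raised for several related models, where the answers have been approximate or limited to special shapes. Chambolle, Goldman and Novaga \cite[Section 7]{CGN} asked it for perimeters with an isotropic periodic weight, and proved that the attainable surface tensions are dense among the symmetric ones. For periodic length functionals in dimension at least three, symmetric polytopes with rational vertices were realized by Babenko and Balacheff \cite{BB}, Jotz \cite{Jotz}, and Jing, Tran and Yu \cite{JTY}. Ferromagnetic lattice systems lead to polytopes when they are periodic and of finite range \cite{CK}, and to zonoids when they are homogeneous \cite{BC}. Recently, Marques, Neves and Sun \cite{MNS} and Nguyen \cite{Ngu} realized the Euclidean surface tension by nonflat metrics on the three-dimensional torus.

For sharp interfaces between two phases, density cannot be improved to equality. If the coefficients are smooth and elliptic, the square of the surface tension is strictly convex, and the surface tension is differentiable at every totally irrational direction \cite{Senn,AuB,CGN}. In particular, the equilibrium crystal has no corners and no totally irrational facets. Burago, Ivanov and Kleiner \cite{BIK} showed that the differentiability statement can fail for geodesics in higher codimension. Our results show that, for hypersurfaces carrying an order parameter with two components, no restriction of this kind is left.

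\subsection{Statement of the main results}

Let $N,d,M\ge2$. Fix distinct points $a_1,\dots,a_M\in\R^d$, and set $\A:=\{a_1,\dots,a_M\}$ and $\varrho(p):=\dist(p,\A)$. We call $W:\R^N\times\R^d\to[0,\infty)$ \emph{admissible} if, for some $C>0$,
\begin{itemize}
\item[(H0)] $W$ is continuous, and $\Z^N$-periodic in the first variable;
\item[(H1)] $C^{-1}\varrho(p)^2\le W(x,p)\le C\varrho(p)^2$ for all $(x,p)$;
\item[(H2)] $W(x,p)=|p|^2$ for $|p|\ge C$.
\end{itemize}
For an integer $k\ge2$ we also consider the condition
\begin{itemize}
\item[(H3)$_k$] $W\in W^{k,\infty}_{\rm loc}(\R^N\times(\R^d\setminus\A))$, and $|\partial_x^\alpha\partial_p^\beta W|\le C\varrho(p)^{2-|\beta|}$ for $|\alpha|+|\beta|\le k$.
\end{itemize}
Throughout, $\Omega$ is a bounded open set with Lipschitz boundary. The functional $\F_\e(\cdot;\Omega)$ is given by \eqref{eq:energy} on $H^1(\Omega;\R^d)$, and is $+\infty$ on the rest of $L^1(\Omega;\R^d)$.

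\begin{remark}
An admissible potential satisfying (H3)$_k$ is of class $C^{1,1}$ on $\R^N\times\R^d$, and of class $C^{k-1,1}$ away from the wells. An admissible potential of class $C^\infty$ satisfies (H3)$_k$ for every $k$, because $W$ and $D_pW$ vanish on $\R^N\times\A$.
\end{remark}

\begin{definition}
An \emph{anisotropy} is a convex, positively one-homogeneous function on $\R^N$ that is positive away from the origin. It need not be even. We denote by $\cS$ the set of anisotropies, with the uniform distance on $\Sp$. For a family $\varphi=(\varphi_{ij})_{1\le i<j\le M}$ in $\cS$ and $u\in BV(\Omega;\A)$, let
\[
\F_\varphi(u;\Omega):=\sum_{i<j}\int_{\Omega\cap\partial^*\{u=a_i\}\cap\partial^*\{u=a_j\}}\varphi_{ij}(\nu_i)\dd\Hn ,
\]
where $\nu_i$ is the exterior normal of $\{u=a_i\}$. Set $\F_\varphi:=+\infty$ on the rest of $L^1(\Omega;\R^d)$. The family is \emph{elliptic} if $\F_\varphi(\cdot;\Omega)$ is lower semicontinuous in $L^1$ for every $\Omega$.
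\end{definition}

This is the $BV$-ellipticity of Ambrosio and Braides \cite{AB}. Since $\Gamma$-limits are lower semicontinuous, it is a necessary condition in the following theorem, which is our main result.

\begin{theorem}\label{thm:main}
Assume that $d\ge3$, or that $d=2$ and $M\le4$. For every elliptic family $\varphi$ there exists an admissible potential $W$ such that, for every $\Omega$,
\[
\F_\e(\cdot;\Omega)\stackrel{\Gamma-L^1}{\longrightarrow}\F_\varphi(\cdot;\Omega)\qquad\text{as }\e\to0 .
\]
\end{theorem}

When $M=2$ every anisotropy is elliptic, by Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP}. We thus obtain all the effective surface tensions of the two well model.

\begin{corollary}\label{cor:two}
Let $M=2$. For all $N,d\ge2$ we have $\{\sigma_W: W\text{ admissible}\}=\cS$. Equivalently, every convex body with the origin in its interior is the Wulff shape of an admissible double well potential.
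\end{corollary}

For instance, the Wulff shape can be a polytope all of whose facets have totally irrational normals. The next theorem shows that this persists for more regular potentials, at the price of more components, and it determines the order of that price.

\begin{theorem}\label{thm:reg}
Let $k\ge2$.
\begin{itemize}
\item[(i)] If $d>24Nk$, the potential in Theorem \ref{thm:main} can be chosen to satisfy {\rm(H3)}$_k$.
\item[(ii)] If $M=2$ and $d<\frac12(N-1)k-N$, the surface tensions of the admissible potentials satisfying {\rm(H3)}$_k$ form a meagre subset of $\cS$.
\end{itemize}
\end{theorem}

\begin{remark}
For $k\ge8$, the least $d$ for which all of $\cS$ is attained under (H3)$_k$ lies between $Nk/8$ and $24Nk+1$. Admissible potentials of class $C^\infty$ attain only a meagre set, whatever the value of $d$. We make no claim about the scalar case $d=1$, about the weighted perimeters of \cite{CGN}, or about the case $d=2$, $M\ge5$.
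\end{remark}

We now describe the proof. The optimal transitions are chosen first and the potential afterwards, as in Ma\~n\'e's construction of Lagrangians with prescribed minimizers \cite{Mane}. For two wells, we look for periodic functions $S$ and $\Phi$ such that, for every $u$,
\begin{equation}\label{eq:idea}
W(x,u)+|\nabla u|^2\ \ge\ \varphi\big(\nabla[S(x,u)]\big)+\dive[\Phi(x,u)] ,
\end{equation}
with equality along one planar transition for each normal $\nu$. The difficulty is that the left-hand side is smooth in $\nabla u$, while $\varphi$ may have corners in arbitrary directions. We overcome it by making $D_pS$ vanish on the set swept out by the optimal transitions, although $S$ takes all values between $0$ and $1$ there. This is the phenomenon found by Whitney \cite{Whi}. Here it has to be compatible with the lattice and with all normals at once.

The necessary sets and functions are built in Section \ref{sec:tech}. For $d\ge2$ we superpose corrugations, in the spirit of Nash \cite{Nash}, along a tree of rational directions. The field $\Phi$ is then obtained by an iteration like that of Alberti \cite{Alb}. For large $d$ we use instead a slowly rotating version of Assouad's snowflake embedding \cite{Ass}. The potential is defined in Section \ref{sec:W}. Sections \ref{sec:inf} and \ref{sec:sup} contain the liminf and limsup inequalities. In the former, several phases are handled by rounding at a random threshold, a device familiar from multiway cut problems \cite{CKR}. Theorem \ref{thm:reg}(ii) is proved in Section \ref{sec:opt} by comparing metric entropies.

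\section{Preliminaries}

\subsection{Notation}
A function or a subset of $\R^N\times\R^d$ is called \emph{periodic} if it is invariant under the translations of the first variable by $\Z^N$. For matrices, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. We write $f\asymp g$ if $f/g$ lies between two positive constants. Besides the variable $p$ we use coordinates $y=(s,w)\in\R\times\R^{d-1}$, and we set $Z_t:=\{(s,w):|w|<t\}$. A small parameter $\kappa$ is introduced in Section \ref{sec:tech}. The constants $C,c$ may depend on it, while $C_0,c_0$ do not.

\subsection{The effective surface tension}
For sets of finite perimeter we refer to \cite{AFP}. The next statement is a special case of the main theorem of \cite{CFHP}, together with the convexity proved in the last section of that paper. Positivity follows from (H1) by comparison with \eqref{eq:hom}. It is needed only for Corollary \ref{cor:two} and in Section \ref{sec:opt}.

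\begin{theorem}\label{thm:CFHP}
Let $M=2$ and let $W$ be admissible. There exists $\sigma_W\in\cS$ such that $\F_\e(\cdot;\Omega)$ $\Gamma$-converges in $L^1$ to $\F_{\sigma_W}(\cdot;\Omega)$ for every $\Omega$.
\end{theorem}

\subsection{Extension of jets}
We use Whitney's extension theorem and the regularized distance in the following form.

\begin{theorem}\label{thm:whitney}
Let $m\ge1$ and let $L\subset\R^N\times\R^d$ be nonempty and periodic.
\begin{itemize}
\item[(i)] Let $(Q_z)_{z\in L}$ be polynomials of degree less than $m$, with $z\mapsto\partial^\beta Q_z(z)$ periodic and bounded for every $\beta$. Assume that
\[
|\partial^\beta(Q_z-Q_{z'})(z')|\le C|z-z'|^{m-|\beta|}\qquad\text{for }|\beta|<m,\ z,z'\in L,\ |z-z'|\le1 .
\]
Then there is a periodic $f\in W^{m,\infty}(\R^{N+d})$ whose Taylor polynomial of order $m-1$ at each $z\in L$ is $Q_z$.
\item[(ii)] There is a periodic function $\delta_m\in W^{m,\infty}_{\rm loc}(\R^{N+d})$ with $\delta_m\asymp\dist(\cdot,L)^m$, whose derivatives up to order $m$ are bounded wherever $\dist(\cdot,L)$ is bounded.
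\end{itemize}
\end{theorem}

Without periodicity this follows from \cite[Chapter VI, Theorems 2 and 4]{Stein}, applied to $\overline L$. To restore periodicity, replace $f$ by $\sum_{l\in\Z^N}\psi(x+l)f(x+l,y)$, where $0\le\psi\in C_c^\infty(\R^N)$ and $\sum_l\psi(\cdot+l)=1$.

\subsection{Metric entropy}
The following estimate is due to Kolmogorov and Tikhomirov \cite{KT}.

\begin{theorem}\label{thm:KT}
Let $U\subset\R^n$ be open, bounded and convex. For $0<\eta<1$, a bounded subset of $W^{k,\infty}(U)$ can be covered by at most $\exp(C\eta^{-n/k})$ sets of diameter at most $\eta$ in $L^\infty(U)$.
\end{theorem}

\section{Preliminary technical results}\label{sec:tech}

\subsection{Tubes and channels}
Under the assumptions of Theorem \ref{thm:main}, the complete graph with vertices $\A$ embeds in $\R^d$. We can therefore choose, for $i<j$, smooth embeddings $\gamma=\gamma_{ij}:\R\to\R^d\setminus\A$ with pairwise disjoint images such that
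\[
\gamma(s)=a_i+e^{s}n^-\quad\text{for }s\ll0,\qquad \gamma(s)=a_j+e^{-s}n^+\quad\text{for }s\gg0 ,
\]
with unit vectors $n^\pm=n^\pm_{ij}$. Let $E(s)\in\R^{d\times(d-1)}$ be a parallel orthonormal frame of the normal bundle of $\gamma$, so that
\begin{equation}\label{eq:frame}
E^TE=I,\qquad E^T\gamma'=0,\qquad E^TE'=0 .
\end{equation}
It is constant on each straight end. Let $r>0$ be smooth, with $r(s)=e^{-|s|}$ for large $|s|$. For $0<\kappa\le1$ define
\[
\omega(s):=r(\kappa s),\qquad G(s,w)=G_{ij}(s,w):=\gamma(\kappa s)+\kappa\,\omega(s)E(\kappa s)w .
\]
On the two ends, a translation in $s$ corresponds under $G$ to a dilation about the well. From this and the tubular neighborhood theorem we get the following facts, for all small $\kappa$. The maps $G_{ij}$ are diffeomorphisms of $Z_3$ onto pairwise disjoint bounded open subsets of $\R^d\setminus\A$. The sets $G_{ij}(\overline{Z_t})$, $t<3$, are relatively closed in $\R^d\setminus\A$. On $Z_3$, for $l\ge1$,
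\begin{equation}\label{eq:G}
\varrho\circ G\asymp\omega,\qquad |DG|\le C_0\kappa\,\omega,\qquad |D^lG|\le C\omega,\qquad |(D^lG^{-1})\circ G|\le C\omega^{-l}.
\end{equation}
Moreover $|\omega^{(l)}|\le C_0\kappa^l\omega$, so a bounded shift of $s$ changes $\omega$ by a factor that is bounded uniformly in $\kappa$. When no argument is shown, $\omega$ means $\omega(s)$.

\begin{definition}\label{def:channel}
A \emph{channel} for $G$ consists of a closed periodic set $L\subset\R^N\times\overline{Z_1}$ and periodic maps $V\in C(L;\R^{d\times N})$ and $\tau\in C^1(\R^N\times Z_3)$, all independent of $\kappa$, together with a periodic map $\Pi\in C^1(\R^N\times Z_3;\R^N)$ for each small $\kappa$. Writing
\[
\cD f:=D_xf+D_yf\,V\qquad\text{on }L ,
\]
we require that:
\begin{itemize}
\item[(C1)] $V$, $\tau-s$ and $D\tau$ are bounded, and $|\Pi|+|D\Pi|\le C\omega^2$;
\item[(C2)] $D_y\tau=0$ and $|D_x\tau|=1$ on $L$;
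\item[(C3)] for every $\nu\in\Sp$ there is $v\in C^1(\R^N;\R^d)$ such that, for all $x$,
\[
(x,v(x))\in L,\qquad\nabla v(x)=V(x,v(x)),\qquad\tau(x,v(x))=\nu\cdot x ;
\]
\item[(C4)] $D_y\Pi=2V^TDG^TDG$ and $|\cD\Pi|\le C_0\kappa^2\omega^2$ on $L$.
\end{itemize}
\end{definition}

The operator $\cD$ is differentiation along the graphs in (C3). The integer translates of the graph with $\nu=e_1$ show that $\dist(\cdot,L)$ is bounded on $\R^N\times Z_3$.

\subsection{Channels with two or more components}
The building block is a periodic diffeomorphism that stretches all directions along an axis.

\begin{lemma}\label{lem:model}
There is a smooth diffeomorphism $\Xi$ of $\R^d$ such that $\Xi(y+e_1)=\Xi(y)+e_1$, $\Xi(y)=y$ outside $Z_{3/4}$, and $\frac18D\Xi(s,0)$ is orthogonal for every $s$.
\end{lemma}

\begin{proof}
For $0\le b\le\frac12$, let $\ell_b$ be the length of the graph of $t\mapsto b\sin(8\pi t)$ over $[0,1]$. Since $\ell_0=1$ and $\ell_{1/2}>8$, we have $\ell_{b_*}=8$ for some $b_*$. Let $\Gamma_b:\R\to\R^2$ parametrize the graph with speed $\ell_b$, with $\Gamma_b(0)=0$ and $\Gamma_b(s+1)=\Gamma_b(s)+e_1$. For small $t$, the maps
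\[
(s,w)\mapsto\big(\Gamma_b(s)+w_1\Gamma_b'(s)^\perp,\ \ell_bw_2,\dots,\ell_bw_{d-1}\big),\qquad0\le b\le b_* ,
\]
induce an isotopy of embeddings of the compact set $\overline{Z_t}/\Z e_1$ into $Z_{3/4}/\Z e_1$, starting from the inclusion. By the isotopy extension theorem \cite[Chapter 8]{Hir}, it agrees near the axis with a compactly supported ambient isotopy. Lift the latter to $Z_{3/4}$, extend it by the identity, and take $b=b_*$.
\end{proof}

\begin{lemma}\label{lem:L}
Let $d\ge2$. There exist $L,V,\tau$ with the properties required of them in {\rm(C1)--(C3)}, and with $V$ uniformly continuous. Moreover, there are smooth periodic maps $P_n:\R^N\times\R^d\to\R^d$, each with bounded derivatives of all orders, such that
\begin{equation}\label{eq:P}
\sup|P_n|\to0,\quad\sup_n\sup|DP_n|<\infty,\quad\sup_L|\cD P_n|\to0,\quad\limsup_{n\to\infty}\,\sup_L\|D_yP_n-I\|\le\tfrac14 .
\end{equation}
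\end{lemma}

\begin{proof}
\emph{Step 1: a tree of rational directions.}
For $n\ge1$ let $\theta_n:=2^{2^{-n-1}}$, so that $\prod_n\theta_n=\sqrt2$. Choose $t_n\in(0,\frac12)$ such that the singular values of $D\Xi$ on $\overline{Z_{t_n}}$ lie in $[8/\theta_n,8\theta_n]$. Since $\Q^N\cap\Sp$ is dense in $\Sp$, it contains a finite $16^{-n}$-net $\mathcal N_n$ of $\Sp$.

We define finite families $\cB_n$ of disjoint closed balls in $\R^{d-1}$. Each $B\in\cB_n$ has a center $c_B$, radius $1/\lambda_n$, and a label $\nu_B\in\mathcal N_n$. The family $\cB_1$ lies in the open unit ball and has one member for each element of $\mathcal N_1$. Each $B\in\cB_n$ has one child in $\cB_{n+1}$ for every $\nu\in\mathcal N_{n+1}$ with $|\nu-\nu_B|\le2\cdot16^{-n}$. The children lie in the open ball with center $c_B$ and radius $t_n/\lambda_n$.

At each generation we first choose distinct centers. We then take $\lambda_n\in\N$ large, with $\lambda_n\mathcal N_n\subset\Z^N$. Note that $\lambda_{n+1}\ge2\lambda_n$. One more lower bound on $\lambda_n$, depending only on the earlier generations, is imposed in Step 4.

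For $B\in\cB_n$ let $o_B(x):=(\nu_B\cdot x,c_B)$, and define
\[
\Psi_n(x,y):=o_B(x)+\lambda_n^{-1}\,\Xi^{-1}\big(\lambda_n(y-o_B(x))\big)\qquad\text{if }y\in\R\times B .
\]
Let $\Psi_n(x,y):=y$ elsewhere. This map is smooth, and it is periodic because $\lambda_n\nu_B\in\Z^N$. For fixed $x$ it is a diffeomorphism that preserves each $\R\times B$ and commutes with the translation by $e_1$. Set
\[
Y_0(x,y):=y,\qquad Y_n(x,y):=\Psi_n(x,Y_{n-1}(x,y)),\qquad A_n:=(D_yY_n)^{-1},
\]
\[
T_n:=\bigcup_{B\in\cB_n}\{Y_{n-1}\in\R\times B\}=\bigcup_{B\in\cB_n}\{Y_n\in\R\times B\},\qquad L:=\bigcap_{n\ge1}T_n .
\]
The sets $T_n$ are closed and decreasing, and they are compact modulo $\Z^N\times\Z e_1$. The map $Y_n-y$ is invariant under this group and vanishes for $|w|\ge1$. Hence $Y_n-y$ and $A_n$ have bounded derivatives of all orders. Let $\nu_n:T_n\to\Sp$ be the locally constant function equal to $\nu_B$ on the part of $T_n$ that corresponds to $B$.

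\emph{Step 2: convergence.}
On that part, put $J_n:=[D\Xi(\lambda_n(Y_n-o_B))]^{-1}$. The chain rule gives
\begin{equation}\label{eq:chain}
D_yY_n=J_nD_yY_{n-1},\qquad e_1\otimes\nu_n-D_xY_n=J_n(e_1\otimes\nu_n-D_xY_{n-1})\qquad\text{on }T_n .
\end{equation}
On $T_{n+1}$ we have $\lambda_n(Y_n-o_B)\in Z_{t_n}$. It follows that
\begin{equation}\label{eq:sing}
\text{on $T_{n+1}$, the singular values of $A_n$ lie in }[8^n/\sqrt2,\ 8^n\sqrt2].
\end{equation}
Define $V_n:=A_{n-1}(e_1\otimes\nu_n-D_xY_{n-1})$ on $T_n$. By \eqref{eq:chain},
\begin{equation}\label{eq:both}
D_xY_{n-1}+D_yY_{n-1}V_n=e_1\otimes\nu_n=D_xY_n+D_yY_nV_n\qquad\text{on }T_n .
\end{equation}
Consequently, on $T_{n+1}$,
\begin{equation}\label{eq:Vn}
|V_{n+1}-V_n|=|A_ne_1|\,|\nu_{n+1}-\nu_n|\le2\sqrt2\cdot2^{-n}.
\end{equation}
So the maps $V_n$ are uniformly bounded and converge uniformly on $L$. Their limit $V$ is continuous and invariant under $\Z^N\times\Z e_1$, hence uniformly continuous.

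The increment $R_n:=Y_{n-1}-Y_n$ is supported in $T_n$. By \eqref{eq:chain}--\eqref{eq:both}, on that set
\begin{equation}\label{eq:Rn}
|R_n|\le C/\lambda_n,\qquad|D_yR_n|\le C8^{-n},\qquad D_xR_n=-D_yR_nV_n .
\end{equation}
Thus $Y_n-y$ converges uniformly, together with its first derivatives. Let $\tau:=\lim_nY_n\cdot e_1$. Then $\tau-s$ and $D\tau$ are bounded. On $L$ we have $D_y\tau=0$ by \eqref{eq:sing}, and $\nabla_x\tau=\lim_n\nu_n$ by \eqref{eq:both}. This proves (C2).

\emph{Step 3: proof of {\rm(C3)}.}
Given $\nu\in\Sp$, choose in each $\mathcal N_n$ a point within $16^{-n}$ of $\nu$. These points are the labels of a chain $B_1\supset B_2\supset\cdots$ with $B_n\in\cB_n$. Define $v_n$ by $Y_n(x,v_n(x))=o_{B_n}(x)$. Its graph lies in $T_n$, and $\nabla v_n=V_n(x,v_n)$ by \eqref{eq:both}.

The maps $v_n$ are equi-Lipschitz and bounded at the origin, so a subsequence converges locally uniformly to some $v$. The graph of $v$ lies in $L$, and $\tau(x,v(x))=\nu\cdot x$. For $l\le n$, \eqref{eq:Vn} gives $|\nabla v_n-V_l(x,v_n)|\le C2^{-l}$. Letting $n\to\infty$ and then $l\to\infty$, we obtain $\nabla v=V(x,v)$. In particular $v$ is of class $C^1$.

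\emph{Step 4: proof of \eqref{eq:P}.}
Let $P_n:=A_{n-1}R_n$. Since $A_{n-1}$ does not depend on $\lambda_n$, we may take $\lambda_n$ so large that
\[
|P_n|+|DP_n-A_{n-1}DR_n|\le1/n .
\]
The first two properties in \eqref{eq:P} now follow from \eqref{eq:sing} and \eqref{eq:Rn}. On $L$ we have
\[
A_{n-1}\cD R_n=A_{n-1}D_yR_n(V-V_n)\to0
\]
uniformly, and
\[
\|A_{n-1}D_yR_n-I\|=\|A_{n-1}A_n^{-1}\|\le(8^{n-1}\sqrt2)(8^{-n}\sqrt2)=\tfrac14 .
\]
These give the other two.
\end{proof}

On the set just constructed, the gradient in $y$ can be prescribed freely while the derivative along the graphs stays small.

\begin{lemma}\label{lem:lusin}
Let $L$ and $V$ be as in Lemma \ref{lem:L}. Let $g:L\to\R^d$ be periodic, bounded and uniformly continuous, and let $\delta>0$. Then there is a periodic $f\in C^1(\R^N\times\R^d)$, with bounded gradient and $|f|\le\delta$, such that $\nabla_yf=g$ and $|\cD f|\le\delta$ on $L$.
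\end{lemma}

\begin{proof}
Let $\mu>0$ be an upper bound for $|g|$. Using a partition of unity on a fine periodic grid, we find a smooth periodic $\tilde g:\R^N\times\R^d\to\R^d$, with bounded derivatives, such that $|\tilde g|\le\mu$ everywhere and $|\tilde g-g|\le\mu/8$ on $L$. By \eqref{eq:P}, for $n$ large the function $f_1:=\tilde g\cdot P_n$ satisfies
\[
|f_1|\le\frac\delta2,\quad|Df_1|\le C\mu\quad\text{everywhere},\qquad|\cD f_1|\le\frac\delta2,\quad|g-\nabla_yf_1|\le\frac\mu2\quad\text{on }L .
\]
Here $C$ does not depend on $g$, $\mu$ or $\delta$. The remainder $g-\nabla_yf_1$ is again periodic and uniformly continuous. We repeat the argument for it with $\mu/2$ and $\delta/2$, obtaining $f_2$, and so on. The series $f:=\sum_lf_l$ converges uniformly together with its gradient, and has the required properties.
\end{proof}

\begin{proposition}\label{prop:channel}
For every $d\ge2$, each map $G_{ij}$ admits a channel.
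\end{proposition}

\begin{proof}
Take $L,V,\tau$ from Lemma \ref{lem:L}. For $\alpha=1,\dots,N$, the map
\[
g_\alpha:=2\,\omega(\tau)^{-2}DG^TDG\,Ve_\alpha
\]
is bounded and uniformly continuous on $L$, by \eqref{eq:G}. Let $f_\alpha$ be given by Lemma \ref{lem:lusin} with $\delta=\kappa^2$, and set $\Pi_\alpha:=\omega(\tau)^2f_\alpha$. The bound in (C1) is clear. Since $D_y\tau=0$ on $L$, we have $\nabla_y\Pi_\alpha=\omega(\tau)^2g_\alpha$ there. Finally,
\[
|\cD\Pi_\alpha|\le C_0\omega^2(|f_\alpha|+|\cD f_\alpha|)\le C_0\kappa^2\omega^2 ,
\]
which completes the proof of (C4).
\end{proof}

\subsection{Regular channels}
The remainder of this section is needed only for Theorem \ref{thm:reg}(i).

\begin{lemma}\label{lem:snow}
Let $m\ge2$ and $d-1\ge4m(3N+2)$. There are smooth maps
\[
v_\nu(X)=(\nu\cdot X,w_\nu(X))\in Z_1,\qquad\nu\in\Sp,\ X\in\R^N ,
\]
such that each derivative of $w_\nu$ is bounded uniformly in $\nu$ and $X$, and such that, if $X-X'\in\Z^N$, then
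\begin{equation}\label{eq:snow}
|\nu-\nu'|+|\nu\cdot X-\nu'\cdot X'|+\sum_{1\le|\beta|\le m}|\partial^\beta w_\nu(X)-\partial^\beta w_{\nu'}(X')|\le C|v_\nu(X)-v_{\nu'}(X')|^m .
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathrm e(t):=e^{2\pi\mathrm it}$. We apply this function and the integer part componentwise. For $n\ge0$ let
\[
K_n:=\lfloor4^n\nu\rfloor,\qquad\mu_n:=2^n\nu-2^{-n}K_n ,
\]
and let $K_{-1}:=0$. Then $|\mu_n|\le\sqrt N\,2^{-n}$. Set
\[
f_n(\nu,X):=\big(K_n-4K_{n-1},\ \mathrm e(2^{-n}X),\ \mathrm e(\mu_n\cdot X)\big)\in\R^N\times\mathbb C^N\times\mathbb C .
\]
Each of the $2N+1$ entries of $f_n$ ranges over a set of diameter at most $3$. Choose linear isometries $\iota_n$ of $\R^{3N+2}$ into $\R^{d-1}$, depending only on $n$ modulo $4m$, with orthogonal ranges for different residues. Define
\[
w_\nu(X):=c\sum_{n\ge0}2^{-n/m}\iota_nf_n(\nu,X),
\]
with $c>0$ so small that $|w_\nu|<1$.

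Fix $(\nu,X)$ and $(\nu',X')$ with $X-X'\in\Z^N$, and use primes for the quantities associated with the second pair. Let $n_0\le\infty$ be the first $n$ for which $K_n\ne K_n'$ or $X-X'\notin2^n\Z^N$. Put
\[
\Delta:=|\nu\cdot X-\nu'\cdot X'|,\qquad\vartheta:=\max\{2^{-n_0},\Delta\}.
\]
We compare both sides of \eqref{eq:snow} with $\vartheta$.

\emph{Step 1: the left-hand side is at most $C\vartheta$.}
We have $|\nu-\nu'|\le C4^{-n_0}$. For $n<n_0$, only the last entries of $f_n$ and $f_n'$, and of their derivatives, can differ. For such $n$,
\begin{equation}\label{eq:phase}
\mu_n\cdot X-\mu_n'\cdot X'\equiv\pm2^n\Delta\pmod1,\qquad|\mu_n-\mu_n'|=2^n|\nu-\nu'|\le C2^{-n_0}.
\end{equation}
Hence $|\partial^\beta f_n-\partial^\beta f_n'|\le C(2^{-n_0}+|\mu_n|2^n\Delta)\le C\vartheta$ when $1\le|\beta|\le m$. For $n\ge n_0$, both derivatives are bounded by $C2^{-n}\le C\vartheta$. Summing over $n$ proves the claim.

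\emph{Step 2: $\vartheta\le C|v_\nu(X)-v_{\nu'}(X')|^m$.}
If $\Delta\ge\frac14$, the first component of $v_\nu$ suffices. Assume that $\Delta<\frac14$ and $\vartheta>0$. Let $n_1$ be the first $n$ such that $n=n_0$ or $2^n\Delta\ge\frac14$. Then $2^{n_1}\Delta<\frac12$ and $\vartheta\le2^{-n_1}$.

Some entry of $f_{n_1}-f_{n_1}'$ has modulus at least $1$. Indeed, if $n_1=n_0$, then either an integer entry changes or an entry of $\mathrm e(2^{-n_1}X)$ changes sign. If $n_1<n_0$, the last entry has modulus $2\sin(\pi2^{n_1}\Delta)\ge\sqrt2$, by \eqref{eq:phase}.

Consider the same entry of $2^{-(n-n_1)/m}(f_n-f_n')$ for $n=n_1+4ml\ge0$. If $l>0$, its modulus is at most $3\cdot16^{-l}$. If $l<0$, by \eqref{eq:phase} it is at most $16^{|l|}\cdot2\pi2^n\Delta\le\pi16^{-|l|}$. These terms add up to at most $(3+\pi)/15<\frac12$. Therefore
\[
|w_\nu(X)-w_{\nu'}(X')|\ge\frac c2\,2^{-n_1/m}\ge\frac c2\,\vartheta^{1/m}.\qedhere
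\]
\end{proof}

\begin{proposition}\label{prop:regchannel}
Let $k\ge2$, $d>24Nk$ and $\varphi_{ij}\in\cS$. There exist a channel for $G_{ij}$ and a periodic $\psi\in W^{k+1,\infty}(\R^{N+d})$ with the following properties on $\R^N\times Z_3$: the function $\tau-s$ belongs to $W^{k+1,\infty}$, $|D^l\Pi|\le C\omega^2$ for $0\le l\le k+1$, and
\begin{equation}\label{eq:flat}
|D_y\tau|+|\varphi_{ij}(D_x\tau)-\psi|\le C\dist(\cdot,L)^k .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the maps $V$, $\tau$ and $\psi$.}
Let $m:=k+1$. Since $4m(3N+2)\le24Nk$, Lemma \ref{lem:snow} applies. Let $L$ be the closure of the set of points
\[
z=(x,v_\nu(X)),\qquad\nu\in\Sp,\quad X-x\in\Z^N .
\]
Let $F_\nu(X)$ be one of the functions $\nu\cdot X$ and $\varphi_{ij}(\nu)$, or an entry of $\nabla v_\nu(X)$. To the point $z$ we attach the polynomial
\[
Q_z(\tilde x,\tilde y):=\sum_{|\beta|<m}\frac{\partial^\beta F_\nu(X)}{\beta!}(\tilde x-x)^\beta ,
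\]
which does not depend on $\tilde y$.

Let $z'=(x',v_{\nu'}(X'))$ be a second such point, with $|z-z'|\le1$, and put $X'':=X+x'-x$. Then $X''-X'\in\Z^N$ and $|v_\nu(X'')-v_{\nu'}(X')|\le C|z-z'|$. Since $\varphi_{ij}$ is Lipschitz, \eqref{eq:snow} gives
\[
|\partial^\beta F_\nu(X'')-\partial^\beta F_{\nu'}(X')|\le C|z-z'|^m\qquad\text{for }|\beta|<m .
\]
By Taylor's formula, $|\partial^\beta Q_z(z')-\partial^\beta F_\nu(X'')|\le C|x-x'|^{m-|\beta|}$. Hence $Q_z$ depends only on $z$, and the compatibility condition of Theorem \ref{thm:whitney}(i) holds. When $F_\nu=\nu\cdot X$ we apply that theorem to $Q_z-\tilde s$, whose jets are bounded, and then add $s$ back.

We obtain periodic functions $\tau$, $\psi$ and $V$ on $\R^{N+d}$ that extend $\nu\cdot X$, $\varphi_{ij}(\nu)$ and $\nabla v_\nu(X)$, with $\tau-s,\psi,V\in W^{m,\infty}$. On $L$ they satisfy
\begin{equation}\label{eq:onL}
\tau=s,\qquad D_y\tau=0,\qquad D_yV=0,\qquad\cD(s-\tau)=0 .
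\end{equation}
At $z$, the Taylor polynomials of order $k-1$ of $D\tau$ and $\psi$ are the constants $(\nu,0)$ and $\varphi_{ij}(\nu)$. This gives (C2) and \eqref{eq:flat}. Property (C3) holds with $v=v_\nu$.

\emph{Step 2: the field $\Pi$.}
Let $b:=\kappa\omega$. By \eqref{eq:frame},
\[
g:=DG^TDG=\begin{pmatrix}|\partial_sG|^2&bb'w^T\\ bb'w&b^2I\end{pmatrix}.
\]
Write the columns of $V$ as $Ve_\alpha=(V^0_\alpha,V^1_\alpha)\in\R\times\R^{d-1}$, and define
\[
\Pi_\alpha:=b(\tau)b'(\tau)V^0_\alpha|w|^2+2b(\tau)^2V^1_\alpha\cdot w+2(s-\tau)\,e_1\cdot gVe_\alpha .
\]
By \eqref{eq:G}, the derivatives of $\Pi$ up to order $m$ are bounded by $C\omega^2$. By \eqref{eq:onL}, on $L$ we have
\[
\partial_s\Pi_\alpha=2e_1\cdot gVe_\alpha,\qquad\nabla_w\Pi_\alpha=2bb'V^0_\alpha w+2b^2V^1_\alpha ,
\]
that is, $\nabla_y\Pi_\alpha=2gVe_\alpha$. Again by \eqref{eq:onL}, the third term of $\Pi_\alpha$ does not contribute to $\cD\Pi_\alpha$. The first two contribute at most $C_0\kappa^2\omega^2$, because $V$ and $\tau$ do not depend on $\kappa$. This proves (C4).
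\end{proof}

\section{Construction of the potential $W$}\label{sec:W}

Fix a family $\varphi=(\varphi_{ij})$ in $\cS$, and let $\Lambda:=\max_{i<j}\max_{\Sp}\varphi_{ij}$. Let $q_i\in\R^{M-1}$ be the vector whose first $i-1$ entries are $1$ and whose other entries are $0$. Set
\[
h(t):=\tfrac12(1+\tanh\kappa t),\qquad O_{ij}:=G_{ij}(Z_2).
\]
For a matrix $\zeta$ with rows $\zeta_1,\dots,\zeta_{M-1}\in\R^N$, define
\[
\Theta(p,\zeta):=\begin{cases}\varphi_{ij}(\zeta_i)&\text{if }p\in O_{ij},\\[2pt]\Lambda\sum_l|\zeta_l|&\text{if }p\notin\bigcup_{i<j}O_{ij}.\end{cases}
\]
The next proposition is the precise form of \eqref{eq:idea}.

\begin{proposition}\label{prop:W}
Let $d$ and $M$ be as in Theorem \ref{thm:main}, and let $\kappa$ be small enough. There exist an admissible potential $W$ and periodic Lipschitz maps $S:\R^N\times\R^d\to\R^{M-1}$ and $\Phi:\R^N\times\R^d\to\R^N$ of class $C^1$ such that:
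\begin{itemize}
\item[(i)] $S(x,a_i)=q_i$ and $\Phi(x,a_i)=0$, and $S=q_i+S_i\,(q_j-q_i)$ on $\R^N\times O_{ij}$;
\item[(ii)] for all $(x,p)$ and all $\xi\in\R^{d\times N}$,
\[
W(x,p)+|\xi|^2\ge\Theta(p,D_xS+D_pS\,\xi)+\tr(D_x\Phi+D_p\Phi\,\xi);
\]
\item[(iii)] for all $i<j$ and $\nu\in\Sp$ there is $U\in C^1(\R^N;\R^d)$ such that
\begin{equation}\label{eq:equality}
W(x,U)+|\nabla U|^2=\varphi_{ij}(\nu)h'(\nu\cdot x)+\dive[\Phi(x,U)]
\end{equation}
and $|U-U_0|+|\nabla U|\le Ce^{-\kappa|\nu\cdot x|}$. Here $U_0=a_i$ for $\nu\cdot x\le0$, $U_0=a_j$ for $\nu\cdot x>0$, and $C$ does not depend on $\nu$.
\end{itemize}
If $k\ge2$ and $d>24Nk$, then $W$ can be chosen to satisfy {\rm(H3)}$_k$.
\end{proposition}

\begin{proof}
For each $i<j$ take a channel for $G=G_{ij}$ from Proposition \ref{prop:channel}, or from Proposition \ref{prop:regchannel} for the last assertion. We omit its indices.

\emph{Step 1: the maps $S$ and $\Phi$.}
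Let $S^0\in C_c^\infty(\R^d;\R^{M-1})$ be equal to $q_i$ near $a_i$ for each $i$. Let $\chi=\chi(w)$ be a smooth cut-off function, equal to $1$ for $|w|\le2$ and compactly supported in $\{|w|<3\}$. At $p=G_{ij}(y)$, $y\in Z_3$, define
\[
S(x,p):=(1-\chi)S^0(p)+\chi\,\big[q_i+h(\tau(x,y))(q_j-q_i)\big],\qquad\Phi(x,p):=\chi\,\Pi(x,y).
\]
Elsewhere let $S:=S^0$ and $\Phi:=0$. We have $h'(\tau)\le C\omega^2$ everywhere, $h(\tau)\le C\omega^2$ for $s\le0$, and $1-h(\tau)\le C\omega^2$ for $s\ge0$. With (C1) and \eqref{eq:G}, this gives $|S-q_i|+|\Phi|\le C\varrho^2$ near $a_i$, and
\begin{equation}\label{eq:SPhi}
|D_xS|+|D_x\Phi|\le C\varrho^2,\qquad|D_pS|+|D_p\Phi|\le C\varrho .
\end{equation}
Thus $S$ and $\Phi$ are of class $C^1$ across the wells. They vanish for large $|p|$, so they are Lipschitz, and (i) holds.

\emph{Step 2: the least function satisfying {\rm(ii)}.}
Define
\[
H(x,p):=\sup_{\xi\in\R^{d\times N}}\big\{\Theta(p,D_xS+D_pS\,\xi)+\tr(D_x\Phi+D_p\Phi\,\xi)-|\xi|^2\big\}.
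\]
Then (ii) means that $W\ge H$. By \eqref{eq:SPhi} we have $H\le C\varrho^2$, and $H=0$ for large $|p|$. On $\R^N\times O_{ij}$ the function $H$ is continuous, since the supremum may locally be restricted to a compact set. There, with $p=G(y)$ and $\bar\xi:=\frac12(D_y\Pi\,(DG)^{-1})^T$,
\begin{equation}\label{eq:H}
H=\tr D_x\Pi+|\bar\xi|^2+\sup_\xi\big\{h'(\tau)\varphi_{ij}\big(D_x\tau+D_y\tau\,(DG)^{-1}\xi\big)-|\xi-\bar\xi|^2\big\}.
\end{equation}
Let $L_{ij}:=\{(x,G(y)):(x,y)\in L\}$. On $L$, by (C2) and (C4), we have $D_y\tau=0$, $\bar\xi=DG\,V$ and $\tr(D_y\Pi\,V)=2|DG\,V|^2$. Hence
\begin{equation}\label{eq:HL}
H=h'(\tau)\varphi_{ij}(D_x\tau)+\tr\cD\Pi-|DG\,V|^2\qquad\text{on }L_{ij}.
\end{equation}
The first term is at least $c_0\kappa\omega^2$, because $|D_x\tau|=1$. The other two are bounded in modulus by $C_0\kappa^2\omega^2$. We now fix $\kappa$ so small that, for some $c_1>0$,
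\begin{equation}\label{eq:pos}
H\ge c_1\varrho^2\qquad\text{on every }L_{ij}.
\end{equation}

\emph{Step 3: the potential inside the tubes.}
We need continuous periodic functions $W_{ij}$ on $\R^N\times O_{ij}$ such that
\begin{equation}\label{eq:Wij}
W_{ij}\ge H,\qquad W_{ij}\asymp\varrho^2,\qquad W_{ij}=H\ \text{ on }L_{ij}.
\end{equation}
By \eqref{eq:pos}, the function $\max\{H,c_1\varrho^2\}$ has these properties.

For the regular channels we make a different choice. On $\R^N\times Z_2$ let
\[
H_1:=\tr D_x\Pi+|\bar\xi|^2+h'(\tau)\psi .
\]
The derivatives of $H_1$ in $(x,y)$ up to order $k$ are bounded by $C\omega^2$. Recall that $\varphi_{ij}$ is Lipschitz, that $|\bar\xi|\le C\omega$, and that $|(DG)^{-1}|\le C/\omega$. Thus the supremum in \eqref{eq:H} differs from $h'(\tau)\varphi_{ij}(D_x\tau)$ by at most $C\omega^2|D_y\tau|$. By \eqref{eq:flat},
\[
|H(x,G(y))-H_1(x,y)|\le C\omega^2\dist((x,y),L)^k .
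\]
With $\delta_k$ from Theorem \ref{thm:whitney}(ii), set
\[
W_{ij}(x,G(y)):=H_1+K\omega^2\delta_k .
\]
If $K$ is large, the first and third conditions in \eqref{eq:Wij} hold. The function $H_1/\omega^2$ is bounded and Lipschitz, so by \eqref{eq:pos} it has a positive lower bound within a fixed distance of $L$. Since $\dist(\cdot,L)$ is bounded, increasing $K$ gives the second condition. By \eqref{eq:G} and the chain rule, $W_{ij}$ satisfies the estimates in (H3)$_k$.

\emph{Step 4: conclusion.}
Choose a smooth function $W_\infty(p)$ satisfying (H1), (H2) and $W_\infty\ge H$. This is possible by the bounds on $H$ in Step 2. Let $\chi_{ij}(G_{ij}(s,w))\in[0,1]$ be a smooth function of $w$ alone, equal to $1$ for $|w|\le1$ and to $0$ for $|w|\ge\frac32$, and extend $\chi_{ij}$ by zero. Define
\[
W:=\sum_{i<j}\chi_{ij}W_{ij}+\Big(1-\sum_{i<j}\chi_{ij}\Big)W_\infty .
\]
Then $W$ is admissible, $W\ge H$, and $W=H$ on each $L_{ij}$. In the regular case $W$ satisfies (H3)$_k$, because $|D^l\chi_{ij}|\le C\varrho^{-l}$.

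To prove (iii), let $v$ be given by (C3) and set $U:=G\circ v$. Along the graph of $v$ we have $\nabla U=DG\,V$, $\tau=\nu\cdot x$ and $\tr\cD\Pi=\dive[\Phi(x,U)]$. Since $D_y\tau=0$ there, also $\nabla_x\tau=\nu$. Thus \eqref{eq:HL} becomes \eqref{eq:equality}. The decay estimate follows from \eqref{eq:G}, because $V$ and $\tau-s$ are bounded.
\end{proof}

In the next two sections, $W$, $S$ and $\Phi$ are those of Proposition \ref{prop:W}.

\section{Liminf inequality}\label{sec:inf}

\begin{proposition}\label{prop:inf}
Let $\varphi$ be elliptic. If $\e_n\to0$ and $u_n\to u$ in $L^1(\Omega;\R^d)$, then
\[
\F_\varphi(u;\Omega)\le\liminf_{n\to\infty}\F_{\e_n}(u_n;\Omega).
\]
\end{proposition}

\begin{proof}
We may assume that the energies are bounded. Then $u\in\A$ almost everywhere, by (H1). Since $\F_{\e_n}$ is continuous on $H^1$, we may also assume that $u_n\in C^1(\Omega;\R^d)$. Set
\[
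S^n(x):=S(x/\e_n,u_n(x)),\qquad\Phi^n(x):=\Phi(x/\e_n,u_n(x)).
\]
By Proposition \ref{prop:W}(i), $\Phi^n\to0$ in $L^1(\Omega)$, and $S^n\to q_i$ in $L^1(\{u=a_i\})$.

\emph{Step 1: the divergence term.}
Apply Proposition \ref{prop:W}(ii) with $\xi=\e_n\nabla u_n$ and divide by $\e_n$. This gives
\[
\frac1{\e_n}W\Big(\frac x{\e_n},u_n\Big)+\e_n|\nabla u_n|^2\ge\Theta(u_n,\nabla S^n)+\dive\Phi^n .
\]
Let $\Omega'\Subset\Omega$ be open with Lipschitz boundary. Multiply by a function in $C_c^\infty(\Omega;[0,1])$ that equals $1$ on $\Omega'$, and integrate by parts. Since $\Theta\ge0$, we get
\begin{equation}\label{eq:inf1}
\liminf_{n\to\infty}\F_{\e_n}(u_n;\Omega)\ge\liminf_{n\to\infty}\int_{\Omega'}\Theta(u_n,\nabla S^n)\dd x .
\end{equation}

\emph{Step 2: rounding.}
For $t\in(0,1)$ define
\[
u_n^t(x):=a_{1+\#\{l\,:\,S^n_l(x)>t\}} .
\]
Then $u_n^t\to u$ in $L^1$ for every $t$, and $u_n^t\in BV(\Omega';\A)$ for almost every $t$.

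Let $\Omega^n_{ij}:=\Omega'\cap u_n^{-1}(O_{ij})$, and let $\Omega^n_0$ be the complement in $\Omega'$ of these disjoint open sets. In $\Omega^n_{ij}$, by Proposition \ref{prop:W}(i), we have $u^t_n=a_j$ where $S^n_i>t$ and $u^t_n=a_i$ elsewhere. Moreover, up to an $\Hn$-null set, the jump set of $u_n^t$ lies in the union of the sets $\Sigma_l^t:=\partial^*\{S^n_l>t\}$. Hence, for almost every $t$,
\[
\F_\varphi(u^t_n;\Omega')\le I_n(t):=\sum_{i<j}\int_{\Sigma^t_i\cap\Omega^n_{ij}}\varphi_{ij}(\nu^t_i)\dd\Hn+\Lambda\sum_l\Hn(\Sigma^t_l\cap\Omega^n_0),
\]
where $\nu_i^t$ is the interior normal of $\{S^n_i>t\}$. By the coarea formula,
\[
\int_0^1I_n(t)\dd t\le\int_{\Omega'}\Theta(u_n,\nabla S^n)\dd x .
\]
By ellipticity, $\liminf_nI_n(t)\ge\F_\varphi(u;\Omega')$ for almost every $t$. Fatou's lemma and \eqref{eq:inf1} now give
\[
\F_\varphi(u;\Omega')\le\liminf_{n\to\infty}\F_{\e_n}(u_n;\Omega).
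\]
Let $\Omega'$ increase to $\Omega$. Since the $\varphi_{ij}$ are positive on $\Sp$, we obtain $u\in BV(\Omega;\A)$ and the desired inequality.
\end{proof}

\section{Limsup inequality}\label{sec:sup}

\begin{proposition}\label{prop:sup}
For every $u\in BV(\Omega;\A)$ there exist $u_\e\to u$ in $L^1(\Omega;\R^d)$ such that
\[
\limsup_{\e\to0}\F_\e(u_\e;\Omega)\le\F_\varphi(u;\Omega).
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$. The constants $C$ below do not depend on $\eta$.

\emph{Step 1: flattening the interface.}
We claim that there are finitely many open balls $B_l\Subset\Omega$, with disjoint closures, and a map $u'\in BV(\Omega;\A)$, with the following properties. In each $B_l$, the map $u'$ takes two values, separated by a hyperplane through the center $x_l$. Moreover,
\begin{equation}\label{eq:flatten}
\|u'-u\|_{L^1}\le\eta,\qquad|Du'|\Big(\Omega\setminus\bigcup_lB_l\Big)\le\eta,\qquad\sum_l\F_\varphi(u';B_l)\le\F_\varphi(u;\Omega)+\eta .
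\end{equation}
At $\Hn$-almost every jump point $x_0$ there is a planar jump $u_0$ such that, for $B=B(x_0,t)$ and $t\to0$,
\[
t^{-N}\int_B|u-u_0|\dd x\to0,\qquad\frac{\F_\varphi(u;B)}{\F_\varphi(u_0;B)}\to1 .
\]
Given $\theta\in(0,1)$, Fubini's theorem yields arbitrarily small radii $t$ for which $|Du|(\partial B)=0$ and
\[
\int_B|u-u_0|\dd x+\int_{\partial B}|u-u_0|\dd\Hn\le\theta t^{N-1},\qquad\F_\varphi(u_0;B)\le(1+\theta)\F_\varphi(u;B).
\]
By the Vitali--Besicovitch theorem, finitely many such balls with disjoint closures cover $\Omega$ up to a set of $|Du|$-measure at most $\theta$. Their radii satisfy $\sum_lt_l^{N-1}\le C\F_\varphi(u;\Omega)$. Replace $u$ by the corresponding $u_0$ in each ball. For $\theta$ small this gives \eqref{eq:flatten}.

\emph{Step 2: a rough approximation.}
Extend $u'$ to a bounded map in $BV(\R^N;\R^d)$ with $|Du'|(\partial\Omega)=0$, using \cite[Proposition 3.21]{AFP} and a truncation. Let $\bar u_\e$ be its mollification at scale $\e$. Then $\e|\nabla\bar u_\e|\le C$, and $W(x/\e,\bar u_\e)\le C|\bar u_\e-u'|$ in $\Omega$ by (H1). So the energy density of $\bar u_\e$ is at most $C(\e^{-1}|\bar u_\e-u'|+|\nabla\bar u_\e|)$. It follows that
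\begin{equation}\label{eq:rough}
\limsup_{\e\to0}\F_\e(\bar u_\e;K\cap\Omega)\le C|Du'|(K)\qquad\text{for every compact }K\subset\overline\Omega .
\end{equation}

\emph{Step 3: inserting the optimal transitions.}
Choose concentric open balls $B_l'\Subset B_l$ with $\sum_l|Du'|(B_l\setminus B_l')\le\eta$, and functions $\zeta_l\in C_c^\infty(B_l;[0,1])$ equal to $1$ on $B_l'$. Let $U_l$ be given by Proposition \ref{prop:W}(iii) for the two phases $i<j$ and the normal $\nu_l$ of $u'$ in $B_l$. Take $x_{l,\e}\in\e\Z^N$ with $|x_{l,\e}-x_l|\le\sqrt N\e$, and set
\[
U_{l,\e}(x):=U_l\Big(\frac{x-x_{l,\e}}\e\Big),\qquad u_\e:=\bar u_\e+\sum_l\zeta_l\,(U_{l,\e}-\bar u_\e).
\]
Then $u_\e\to u'$ in $L^1$.

The energy density of $U_{l,\e}$ is nonnegative. By periodicity and \eqref{eq:equality},
\[
\F_\e(u_\e;B_l')\le\varphi_{ij}(\nu_l)\int\frac{\zeta_l}\e\,h'\Big(\frac{(x-x_{l,\e})\cdot\nu_l}\e\Big)\dd x-\int\nabla\zeta_l\cdot\Phi\Big(\frac x\e,U_{l,\e}\Big)\dd x .
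\]
The last integral tends to zero, and $\int_\R h'=1$. Hence $\limsup_\e\F_\e(u_\e;B_l')\le\F_\varphi(u';B_l)$.

On $\supp\zeta_l$, for $\e$ small,
\[
|u_\e-u'|+\e|\nabla u_\e|\le Ce^{-\kappa|(x-x_l)\cdot\nu_l|/\e}.
\]
By (H1), it follows that $\limsup_\e\F_\e(u_\e;\supp\zeta_l\setminus B_l')\le C|Du'|(B_l\setminus B_l')$.

In the rest of $\Omega$ we have $u_\e=\bar u_\e$, and we use \eqref{eq:rough} with $K=\overline\Omega\setminus\bigcup_lB_l'$. Adding the three contributions and recalling \eqref{eq:flatten}, we find
\[
\limsup_{\e\to0}\F_\e(u_\e;\Omega)\le\F_\varphi(u;\Omega)+C\eta .
\]
A diagonal argument as $\eta\to0$ completes the proof.
\end{proof}

Propositions \ref{prop:W}, \ref{prop:inf} and \ref{prop:sup} prove Theorem \ref{thm:main} and Theorem \ref{thm:reg}(i). For $M=2$, comparison with Theorem \ref{thm:CFHP} on planar jumps gives $\sigma_W=\varphi_{12}$, which proves Corollary \ref{cor:two}.

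\section{Optimality of the number of components}\label{sec:opt}

In this section $M=2$. For $K\in\N$, let $\cW_K$ be the set of potentials that satisfy (H0)--(H2) and (H3)$_k$ with constant $K$. The constants below may depend on $K$, but not on the potential in $\cW_K$. We first show that the values of $W$ very near the wells have little influence on $\sigma_W$.

\begin{lemma}\label{lem:stab}
There exist $C,\alpha>0$ with the following property. Let $W,W'\in\cW_K$ and $\eta,t>0$, and assume that $W'\le(1+\eta)W$ wherever $\varrho(p)\ge t$. Then
\[
\sigma_{W'}\le(1+\eta+Ct^\alpha)\,\sigma_W .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the unit ball and let $u$ be a planar jump through the origin. Denote the energies of $W$ and $W'$ on $\Omega$ by $\F_\e$ and $\F_\e'$, and let $u_\e$ be a recovery sequence for $u$ with respect to $\F_\e$. Put $t_0:=|a_1-a_2|/4$ and $\Omega_i:=\{|u_\e-a_i|<t_0\}$.

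Let $v_\e$ minimize $\F_\e$ in the weakly closed class of all $v\in H^1(\Omega;\R^d)$ such that
\[
|v-a_i|\le t_0\ \text{ a.e.\ in }\Omega_i\quad(i=1,2),\qquad v=u_\e\ \text{ a.e.\ in }\Omega\setminus(\Omega_1\cup\Omega_2).
\]
Then $\F_\e(v_\e)\le\F_\e(u_\e)$. Since $|v_\e-u_\e|\le\varrho(v_\e)+\varrho(u_\e)$, (H1) gives $v_\e\to u$ in $L^1$.

Let $e(t)$ be the energy of $v_\e$ on $\{\varrho(v_\e)<t\}$. We estimate it by hole filling. For $2t\le t_0$ define
\[
\pi_t(p):=a_i+\Big(\frac{|p-a_i|}t-1\Big)^+(p-a_i)\qquad\text{if }|p-a_i|<2t ,
\]
and $\pi_t(p):=p$ otherwise. This map is $3$-Lipschitz, it does not increase $\varrho$, and it sends $\{\varrho<t\}$ to the wells. The map $\pi_t\circ v_\e$ belongs to the class above, so minimality and (H1) give
\[
e(2t)\le C\big(e(2t)-e(t)\big).
\]
By iteration, $e(t)\le Ct^\alpha\F_\e(v_\e)$ for all $t>0$ and some $\alpha>0$. Since $W'\le K^2W$ everywhere,
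\[
\F_\e'(v_\e)\le(1+\eta)\F_\e(v_\e)+K^2e(t)\le(1+\eta+Ct^\alpha)\F_\e(u_\e).
\]
We conclude by letting $\e\to0$ and using Theorem \ref{thm:CFHP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}{\rm(ii)}]
It suffices to show that each set $\Sigma_K:=\{\sigma_W:W\in\cW_K\}$ is nowhere dense in $\cS$.

\emph{Step 1: covering $\Sigma_K$.}
Let $\eta>0$ be small, and let $t:=\eta^{1/\alpha}$. The set $\{\varrho\ge t,\ |p|\le K\}$ is covered by at most $C\log(1/\eta)$ balls of the form $B(p_0,\varrho(p_0)/2)$. For each of them, by (H3)$_k$, the functions
\[
(x,q)\mapsto\varrho(p_0)^{-2}\,W\big(x,p_0+\tfrac12\varrho(p_0)q\big),\qquad W\in\cW_K ,
\]
lie in a fixed bounded subset of $W^{k,\infty}((0,1)^N\times B(0,1))$. By Theorem \ref{thm:KT}, we can split $\cW_K$ into at most
\begin{equation}\label{eq:count}
\exp\big(C\eta^{-(N+d)/k}\log(1/\eta)\big)
\end{equation}
classes, within each of which $|W-W'|\le C\eta\varrho^2$ on $\{\varrho\ge t\}$. By (H1), the set $\Sigma_K$ is bounded. Lemma \ref{lem:stab} therefore shows that $\Sigma_K$, and hence its closure, is covered by that number of sets of diameter at most $C_1\eta$.

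\emph{Step 2: packing an open set.}
We use the standard construction for the entropy of convex bodies (see \cite{Bro}). A nonempty open set $\mathcal O\subset\cS$ contains a function $\phi+b|\cdot|$ with $\phi\in\cS$ and $b>0$. For small $\theta$, choose at least $c\theta^{-(N-1)}$ disjoint spherical caps of radius $\theta$. In each cap take a smooth bump of height $c_2\theta^2$ and $C^2$ norm at most $Cc_2$, and extend it one-homogeneously.

If $c_2$ is small in terms of $b$, then $b|\cdot|$ remains convex after the addition of any subfamily of these bumps. So, for $\theta$ small, $\mathcal O$ contains at least $\exp(c\theta^{-(N-1)})$ functions at mutual distance at least $c_2\theta^2$.

Choose $\theta$ such that $c_2\theta^2=2C_1\eta$. If $\mathcal O$ were contained in the closure of $\Sigma_K$, then \eqref{eq:count} would give
\[
\eta^{-(N-1)/2}\le C\eta^{-(N+d)/k}\log(1/\eta)
\]
for all small $\eta$. This is impossible when $d<\frac12(N-1)k-N$.
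\end{proof}

Since $\cS$ is an open subset of the complete metric space of convex one-homogeneous functions, it is a Baire space. In the range of Theorem \ref{thm:reg}(ii), the anisotropies that are not attained are therefore dense.

\end{document}
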